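# A Short Proof that Milner's System and its Coinductive Version are Equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner's proof system Mil for bisimilarity of regular expressions consists of equational axioms and a fixed-point rule. Grabmayer (2021) showed that this rule can be traded for circular proofs on process graphs with the layered loop existence and elimination property: Mil has the same theorems as the coinductive systems cMil₁, cMil, and CLC. We give a short, self-contained proof of this theorem, with effective transformations in both directions. From coinductive proofs to Mil, we carry one invariant along the elimination of loops, without using layering. From Mil to coinductive proofs, we take the product and star symbols of an expression as the vertices of a graph, whose loops can then be eliminated from left to right. This one construction turns every axiom and every inference of Mil into a single inference of CLC.

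## 1 Introduction

Milner [9] interpreted regular expressions, which he called star expressions, as processes, and compared them by bisimilarity. His proof system Mil descends from Salomaa's system for language equality [10]. It consists of an equational part Mil⁻, which lacks left-distributivity, and the rule RSP\*, which infers $e=f^*\cdot g$ from $e=f\cdot e+g$ if $f$ cannot terminate immediately.

Grabmayer [3] determined what this rule contributes. His *coinductive proofs* are finite process graphs that carry two provable solutions. They are *LLEE-witnessed* if the graph can be dismantled by eliminating loops in a layered order. The systems cMil₁ and cMil admit such proofs in place of RSP\*, and the system CLC admits nothing else. The main theorem of [3] (Thm. 6.5, with the effective transformations of Thms. 5.9 and 6.4) says that all four systems derive the same equations:
$$\mathsf{Mil}\sim\mathsf{cMil}_1\sim\mathsf{cMil}\sim\mathsf{CLC}.$$

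We prove this theorem from the definitions. The only earlier proof we know is that of [3], which is refined in the journal version [6]. We simplify each of its three parts.

*From cMil to Mil.* In [3] an elimination run is recorded as a witness, from which two well-founded orders are obtained. Two extraction functions are defined along these orders, and every solution is compared with the extracted one. We follow the run itself: the entry transitions of an eliminated loop are absorbed into a coefficient at its start vertex (Prop. 5.1).

*From Mil to cMil₁.* In [3] the rule RSP\* is mimicked on a graph of iterated derivatives. This needs an extension of the syntax by a "stacked" product, a transition system with a normedness side condition, and a theorem from a separate paper [4] that the resulting graphs satisfy LLEE. We draw a graph on the symbols of $f^*\cdot g$ instead. For example, number the products and the star in
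$$(a\cdot_1(a+b)+b)^{*_2}\cdot_3 0 .$$
They become three vertices, with start vertex $v_2$:

| vertex | transitions | value |
|---|---|---|
| $v_1$ | $\xrightarrow{a}v_2,\ \xrightarrow{b}v_2$ | $(a+b)\cdot x$ |
| $v_2$ | $\xrightarrow{a}v_1,\ \xrightarrow{b}v_2,\ \xrightarrow{1}v_3$ | $x$ |
| $v_3$ | none | $0\cdot1$ |

The values solve this graph whenever $x=f\cdot x+g$ is provable. So the choices $x:=e$ and $x:=f^*\cdot g$ give a coinductive proof of the conclusion of RSP\* from its premise. In such a graph only stars have transitions that fail to go right, and LLEE follows by treating the stars from left to right (Lem. 6.3).

*From cMil to CLC.* The separate rearrangement of derivations in [3, Lem. 4.7] is no longer needed, because equational reasoning is the case $f\equiv0$ of the same construction.

Several ingredients are borrowed. Collecting cycles in a coefficient at a vertex is the idea of classical state elimination [1, 10]. Factoring the values inside a loop through the value at its start vertex is due to Grabmayer and Fokkink [7]; see also [3, Lem. 5.5]. Our graph combines the sets of first letters of the position automaton [2] with states for products and stars, as in the automata with empty steps of Ilie and Yu [8]. Using empty steps to obtain LLEE comes from [4], and mimicking RSP\* by two solutions of a graph for $f^*\cdot g$ comes from [3].

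Other later work concerns different steps. Schmid, Rot, and Silva [11] recast the completeness proof for 1-free expressions [7] coalgebraically, and Zhang and Liu [12] give a new proof of its collapse step. Grabmayer's completeness theorem for Mil [5] offers no shortcut here, since it builds on unique solvability [5, Lem. 4.4] and on the graphs of [4].

## 2 Star expressions, 1-charts, and Milner's proof system

Sections 2–4 only recall the definitions from [3] that the theorem refers to.

*Star expressions* over a set $A$ of actions are given by
$$e::=0\mid 1\mid a\mid e+e\mid e\cdot e\mid e^*\qquad(a\in A).$$
Syntactic identity is written $\equiv$. *Immediate termination* $e{\downarrow}$ holds for $1$ and for every $e^*$, and fails for $0$ and for actions. It holds for a sum if it holds for some summand, and for a product if it holds for both factors. We put $\tau(e):=1$ if $e{\downarrow}$, and $\tau(e):=0$ otherwise.

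**Definition 2.1 (Milner's system).** The system Mil⁻ has the rules of equational logic (reflexivity, symmetry, transitivity, and replacement in a context) and the axioms
$$
\begin{aligned}
(e+f)+g&=e+(f+g), & (e\cdot f)\cdot g&=e\cdot(f\cdot g), & 0\cdot e&=0,\\
e+f&=f+e, & (e+f)\cdot g&=e\cdot g+f\cdot g, & e^*&=1+e\cdot e^*,\\
e+e&=e, & 1\cdot e&=e, & e^*&=(1+e)^*,\\
e+0&=e, & e\cdot1&=e.
\end{aligned}
$$
The system Mil has in addition the rule
$$\frac{e=f\cdot e+g}{e=f^*\cdot g}\ \ \mathrm{RSP}^*\qquad(\text{if }\tau(f)\equiv0).$$

By $\mathsf{Mil}^-{+}\Gamma$ we mean Mil⁻ with the equations in $\Gamma$ as further axioms. We write $e=_{\mathcal S}f$ if $e=f$ is derivable in a system $\mathcal S$, and $\mathcal S\sim\mathcal S'$ if two systems derive the same equations.

The empty sum is $0$. Up to provability in Mil⁻, order and repetitions in a finite sum are irrelevant, and $(\sum_i e_i)\cdot g=\sum_i e_i\cdot g$, also for the empty sum.

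A *1-chart* is a finite directed graph with a start vertex, a set of *terminating* vertices, and transitions $v\xrightarrow{\alpha}w$ labeled by $\alpha\in A\cup\{1\}$. Transitions with a label in $A$ are *proper*. A 1-chart is *weakly guarded* if it has no cycle of 1-transitions. For a vertex $v$ we put $\tau(v):=1$ if $v$ is terminating, and $\tau(v):=0$ otherwise.

**Definition 2.2 (provable solutions).** An *$\mathcal S$-provable solution* of a 1-chart is a map $s$ from its vertices to star expressions such that, at every vertex $v$,
$$s(v)\ =_{\mathcal S}\ \tau(v)+\sum_{v\xrightarrow{\alpha}w}\alpha\cdot s(w).$$
Its *principal value* is its value at the start vertex.

## 3 Loop elimination, and its layered form

Let $U$ be a nonempty set of transitions from a vertex $v$ of a 1-chart. Follow all paths that begin with a transition in $U$, stopping if they reach $v$ again. The sub-1-chart they form is a *loop* at $v$ if, within it:

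- **(L1)** there is an infinite path from $v$;
- **(L2)** every infinite path from $v$ returns to $v$;
- **(L3)** no vertex other than $v$ is terminating.

The transitions in $U$ are the *entries* of the loop, and its vertices other than $v$ form its *body*. To *eliminate* the loop is to delete its entries, and then everything that is unreachable from the start vertex of the 1-chart.

A 1-chart satisfies *LEE* (loop existence and elimination) if some finite run of eliminations leaves no infinite path. It satisfies *LLEE* (layered LEE) if there is such a run in which no deleted entry departs from the body of a loop eliminated earlier. The record of such a run is an *LLEE-witness*. The witness is *guarded* if all entries are proper.

## 4 The coinductive proof systems

**Definition 4.1 (coinductive proofs).** A *coinductive proof of $e_1=e_2$ over $\mathcal S$* is a weakly guarded 1-chart whose vertices $v$ are labeled by equations $s_1(v)=s_2(v)$, where $s_1,s_2$ are $\mathcal S$-provable solutions with principal values $e_1,e_2$, respectively. It is *LLEE-witnessed* if the 1-chart satisfies LLEE.

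**Definition 4.2 (cMil, cMil₁, CLC).** For $n\ge0$, consider the rule
$$\frac{g_1=h_1\quad\cdots\quad g_n=h_n\qquad\mathcal P}{e_1=e_2}\ \ \mathrm{LCoProof}_n,$$
where $\mathcal P$ is an LLEE-witnessed coinductive proof of $e_1=e_2$ over $\mathsf{Mil}^-{+}\{g_1=h_1,\dots,g_n=h_n\}$. The system cMil extends Mil⁻ by all of these rules, and cMil₁ extends Mil⁻ by $\mathrm{LCoProof}_1$ only. The system CLC consists of the rules $\mathrm{LCoProof}_n$, $n\geq 0$, with no axioms and no rules of equational logic.

## 5 From coinductive proofs to Milner's system

In this section we show that Mil derives the conclusion of every coinductive proof over Mil whose 1-chart satisfies LEE. Each vertex $w$ receives a coefficient $c_w$ that accounts for the loops eliminated at $w$ so far.

**Proposition 5.1.** *Let $s_1,s_2$ be Mil-provable solutions of a weakly guarded 1-chart $\mathcal C$ with LEE. Then their principal values are provably equal in Mil.*

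*Proof.* Here $=$ means $=_{\mathsf{Mil}}$, and equations that mention $s$ are asserted for both $s_1$ and $s_2$. Fix a successful elimination run. We claim that for each 1-chart $\mathcal D$ in the run there are expressions $c_w$ with $\tau(c_w)\equiv0$, the same for $s_1$ and $s_2$, such that at all vertices $w$ of $\mathcal D$
$$s(w)=c_w\cdot s(w)+\Bigl(\tau(w)+\sum_{w\xrightarrow{\alpha}u\text{ in }\mathcal D}\alpha\cdot s(u)\Bigr).\tag{5.1}$$
By RSP\*, this equation implies
$$s(w)=c_w^*\cdot\Bigl(\tau(w)+\sum_{w\xrightarrow{\alpha}u\text{ in }\mathcal D}\alpha\cdot s(u)\Bigr).\tag{5.2}$$

The claim suffices. By (5.2), if $s_1$ and $s_2$ provably agree at all successors of $w$ in $\mathcal D$, then they provably agree at $w$. The last 1-chart of the run has no infinite path from the start vertex, so well-founded induction gives agreement at the start vertex.

For $\mathcal D=\mathcal C$ the claim holds with $c_w:=0$. Suppose that it holds for $\mathcal D$, and that the next step eliminates a loop at $v$ with entries $U$ and body $B$. All transitions of $\mathcal D$ from $B$ end in $B\cup\{v\}$, and by (L2) there is no cycle within $B$. We can therefore define recursively
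$$t_v:=1,\qquad t_w:=c_w^*\cdot\sum_{w\xrightarrow{\alpha}u\text{ in }\mathcal D}\alpha\cdot t_u\quad(w\in B).$$
Induction along this recursion shows, for all $w\in B\cup\{v\}$:

- **(a)** $s(w)=t_w\cdot s(v)$;
- **(b)** if $t_w{\downarrow}$, then a possibly empty path of 1-transitions leads from $w$ to $v$.

Both are trivial for $v$. For $w\in B$ we have $\tau(w)\equiv0$ by (L3), so (5.2), the induction hypothesis, and right-distributivity give
$$s(w)=c_w^*\cdot\sum\alpha\cdot(t_u\cdot s(v))=t_w\cdot s(v).$$
Furthermore, $t_w{\downarrow}$ requires a transition $w\xrightarrow{1}u$ with $t_u{\downarrow}$, which gives (b).

Now let $d:=\sum_{(v\xrightarrow{\alpha}u)\in U}\alpha\cdot t_u$. Then $\tau(d)\equiv0$, since otherwise (b) would yield a cycle of 1-transitions through $v$. By (a), the summands that $U$ contributes to (5.1) at $v$ add up to $d\cdot s(v)$. Hence (5.1) remains true at $v$ if we delete $U$ and replace $c_v$ by $c_v+d$. All other surviving vertices keep their transitions and their coefficients. This proves the claim. ∎

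**Example 5.2.** In the 1-chart of the Introduction, eliminate the loop at $v_2$ whose entries are the two proper transitions. Its body is $\{v_1\}$, and $t_{v_1}\equiv0^*\cdot(a\cdot1+b\cdot1)$ is provably equal to $a+b$. The new coefficient at $v_2$ is provably equal to $a\cdot(a+b)+b$, the expression under the star.

## 6 From Milner's system to coinductive proofs

In this section we build an LLEE-witnessed coinductive proof that any two solutions of $x=f\cdot x+g$ are equal, and then deduce the theorem.

Fix $f,g$ with $\tau(f)\equiv0$. Write out $r:=f^*\cdot g$ as a string, with infix sums and products and postfix stars, and append an end marker $\checkmark$. *Subexpression* will always mean an occurrence in $r$, and *left* and *right* refer to this string.

**Definition 6.1 (the 1-chart on the symbols of $r$).** The *vertices* are the occurrences of the symbols $\cdot$ and $*$ in $r$, and $\checkmark$. Only $\checkmark$ is terminating. The start vertex $\sigma$ is the displayed star of $f^*\cdot g$.

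Every subexpression $h$ has an *exit* $\mathrm{ex}(h)$, the vertex at which execution continues after $h$. It also has a set $\mathrm{fst}(h)$ of occurrences of actions with which it can begin. Exits are defined top-down, starting from $\mathrm{ex}(r):=\checkmark$. The sets $\mathrm{fst}(h)$ are defined bottom-up, starting from $\mathrm{fst}(0):=\mathrm{fst}(1):=\varnothing$ and $\mathrm{fst}(a):=\{a\}$.

| $h$ | exits of the operands | $\mathrm{fst}(h)$ |
|---|---|---|
| $h_1+h_2$ | $\mathrm{ex}(h_1)=\mathrm{ex}(h_2)=\mathrm{ex}(h)$ | $\mathrm{fst}(h_1)\cup\mathrm{fst}(h_2)$ |
| $h_1\cdot h_2$ | $\mathrm{ex}(h_1)$ is this dot, $\mathrm{ex}(h_2)=\mathrm{ex}(h)$ | $\mathrm{fst}(h_1)$, together with $\mathrm{fst}(h_2)$ if $h_1{\downarrow}$ |
| $h_1^*$ | $\mathrm{ex}(h_1)$ is this star | $\mathrm{fst}(h_1)$ |

The *task* $h_v$ of a vertex $v\ne\checkmark$ is $h_2$ if $v$ is the dot of $h_1\cdot h_2$, and $h_1^*$ if $v$ is the star of $h_1^*$. The transitions from $v$ are
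$$v\xrightarrow{a}\mathrm{ex}(a)\quad\text{for each occurrence }a\in\mathrm{fst}(h_v),\qquad\quad v\xrightarrow{1}\mathrm{ex}(h_v)\quad\text{if }h_v{\downarrow}.$$
There are none from $\checkmark$. We let $\mathcal C_{f,g}$ be the part of this graph that is reachable from $\sigma$.

By top-down induction, $\mathrm{ex}(h)$ lies to the right of all of $h$. In particular $\mathrm{ex}(h_v)$ lies to the right of $v$. Given an expression $x$, we can thus assign values to all vertices, from right to left:
$$s_x(\checkmark):=1,\qquad s_x(\sigma):=x,\qquad s_x(v):=h_v\cdot s_x(\mathrm{ex}(h_v))\quad(v\ne\sigma,\checkmark).\tag{6.1}$$

**Example 6.2.** The instance of RSP\* in [3, Ex. 6.1] has
$$r\equiv((a\cdot_1a^{*_2}+b)\cdot_3b^{*_4})^{*_5}\cdot_61.$$
We obtain the following 1-chart. Its loops will be eliminated at $v_2$, $v_4$, and $v_5$, in this order.

| vertex | task | transitions | value of $s_x$ |
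|---|---|---|---|
| $v_1,v_2$ | $a^*$ | $\xrightarrow{a}v_2,\ \xrightarrow{1}v_3$ | $a^*\cdot(b^*\cdot x)$ |
| $v_3,v_4$ | $b^*$ | $\xrightarrow{b}v_4,\ \xrightarrow{1}v_5$ | $b^*\cdot x$ |
| $v_5=\sigma$ | $f^*$ | $\xrightarrow{a}v_1,\ \xrightarrow{b}v_3,\ \xrightarrow{1}v_6$ | $x$ |
| $v_6$ | $1$ | $\xrightarrow{1}\checkmark$ | $1\cdot1$ |

**Lemma 6.3.** *$\mathcal C_{f,g}$ is weakly guarded and satisfies LLEE, with a guarded witness.*

*Proof.* We use two observations.

1. *Every transition goes strictly to the right, unless it is a proper transition from a star.* A 1-transition from $v$ ends at $\mathrm{ex}(h_v)$, to the right of $v$. A proper transition from a dot ends at the exit of an action that lies to the right of that dot.
2. *If $v$ is the star of $h^*$, then the proper transitions from $v$, and all transitions from vertices in $h$, end in $h$ or at $v$.* Each of them ends at the exit of a subexpression of $h$. By definition, such an exit is either a symbol of $h$ or inherited from $\mathrm{ex}(h)=v$.

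By (1), every cycle contains a proper transition from a star. In particular $\mathcal C_{f,g}$ is weakly guarded.

As long as the current 1-chart has a cycle, let $v$ be the leftmost star that has a proper transition on a cycle. Say that $v$ is the star of $h^*$, and let $U$ consist of all proper transitions from $v$. By (2), paths that begin in $U$ stay in $h$, and hence to the left of $v$, until they return to $v$. They form a loop:

- (L1) holds because a transition in $U$ lies on a cycle.
- (L2) holds because an infinite path that never returns would contain a cycle in $h$, and so a proper transition on a cycle from a star to the left of $v$.
- (L3) holds because $\checkmark$ is not in $h$.

Eliminate this loop. This removes all proper transitions from $v$ and creates no cycles, so the stars chosen in successive steps move strictly to the right. Hence the run ends, and it leaves a finite graph without cycles. Each body lies to the left of its star, so it contains no star chosen later. Thus the run is layered, and all its entries are proper. ∎

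**Lemma 6.4.** *Let $\mathcal S=\mathsf{Mil}^-{+}\Gamma$. If $x=_{\mathcal S}f\cdot x+g$, then $s_x$ is an $\mathcal S$-provable solution of $\mathcal C_{f,g}$ with principal value $x$.*

*Proof.* Write $s$ for $s_x$ and $=$ for $=_{\mathsf{Mil}^-}$, and put
$$[h]:=\sum_{a\in\mathrm{fst}(h)}a\cdot s(\mathrm{ex}(a)).$$
We show by structural induction that for every subexpression $h$ of $f$ or of $g$ there is an expression $h'$ with
$$h=\tau(h)+h'\qquad\text{and}\qquad h'\cdot s(\mathrm{ex}(h))=[h].\tag{6.2}$$
Abbreviate $k:=s(\mathrm{ex}(h))$.

- For $h\equiv0$ and $h\equiv1$ take $h':=0$. For $h\equiv a$ take $h':=a$.
- For $h\equiv h_1+h_2$ take $h':=h_1'+h_2'$. Then $h=\tau(h_1)+\tau(h_2)+h'=\tau(h)+h'$, and $h'\cdot k=[h_1]+[h_2]=[h]$.
- For $h\equiv h_1\cdot h_2$ we have $s(\mathrm{ex}(h_1))\equiv h_2\cdot k$ by (6.1), so $(h_1'\cdot h_2)\cdot k=[h_1]$. If $\tau(h_1)\equiv0$, then $h=h_1'\cdot h_2$ and $[h]=[h_1]$, and we take $h':=h_1'\cdot h_2$. Otherwise
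$$h=(1+h_1')\cdot h_2=\tau(h_2)+h_2'+h_1'\cdot h_2,$$
while $\tau(h)\equiv\tau(h_2)$ and $[h]=[h_2]+[h_1]$. So we take $h':=h_2'+h_1'\cdot h_2$.
- For $h\equiv h_1^*$ we have $h=(\tau(h_1)+h_1')^*=(h_1')^*$, using the axiom $e^*=(1+e)^*$ if $h_1{\downarrow}$. Hence $h=1+h_1'\cdot h$, and we take $h':=h_1'\cdot h$. The star of $h$ is not $\sigma$, so $s(\mathrm{ex}(h_1))\equiv h\cdot k$ by (6.1). Therefore $h'\cdot k=[h_1]=[h]$.

It remains to check the solution conditions. At $\checkmark$ the condition is $1=1+0$. At every other vertex $v$ it amounts to
$$s(v)=_{\mathcal S}[h_v]+\tau(h_v)\cdot s(\mathrm{ex}(h_v)).$$
If $v\ne\sigma$, then $h_v$ is a subexpression of $f$ or of $g$. By (6.2) the right-hand side equals $h_v\cdot s(\mathrm{ex}(h_v))$, which is $s(v)$.

If $v=\sigma$, the right-hand side equals $[f]+1\cdot(g\cdot1)$. Since $\tau(f)\equiv0$ and $\mathrm{ex}(f)=\sigma$, (6.2) gives $[f]=f\cdot x$. So the condition is the hypothesis $x=_{\mathcal S}f\cdot x+g$.

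Reachable vertices keep all their transitions in $\mathcal C_{f,g}$, so $s$ restricts to a solution of it. ∎

**Proposition 6.5.** *Let $e_1=e_2$ be the conclusion of an axiom or rule instance of Mil with set of premises $\Gamma$. Then $e_1=e_2$ has an LLEE-witnessed coinductive proof over $\mathcal S=\mathsf{Mil}^-{+}\Gamma$.*

*Proof.* It suffices to find $f,g$ with $\tau(f)\equiv0$ and $e_i=_{\mathcal S}f\cdot e_i+g$ for $i=1,2$. By Lemmas 6.3 and 6.4, the 1-chart $\mathcal C_{f,g}$ with the solutions $s_{e_1}$ and $s_{e_2}$ is then the required proof.

For an instance of RSP\*, take its $f$ and $g$. The equation for $e_1$ is the premise. For $e_2\equiv f^*\cdot g$, the system Mil⁻ proves $e_2=(1+f\cdot f^*)\cdot g=f\cdot e_2+g$.

For an axiom, or a rule of equational logic, we already have $e_1=_{\mathcal S}e_2$. Take $f:=0$ and $g:=e_1$. ∎

**Theorem 6.6 (Grabmayer [3]).** *$\mathsf{Mil}\sim\mathsf{cMil}_1\sim\mathsf{cMil}\sim\mathsf{CLC}$. Moreover, derivations of an equation can be translated effectively between any two of these systems.*

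*Proof.* By Prop. 6.5, every inference of Mil with $n$ premises can be replaced by an instance of $\mathrm{LCoProof}_n$ with the same equational premises and the same conclusion. Axioms count as inferences with $n=0$. Replacing all inferences of a derivation in Mil gives a derivation in CLC. Replacing only the instances of RSP\* gives one in cMil₁. Both systems are subsystems of cMil.

We translate cMil back to Mil by induction on derivations. Only $\mathrm{LCoProof}_n$ needs attention. By the induction hypothesis its equational premises are derivable in Mil, so the two solutions in its coinductive proof are Mil-provable. Prop. 5.1 then derives its conclusion in Mil.

All constructions above are explicit. Prop. 5.1 takes as input an elimination run and derivations of the solution conditions. If these are not supplied with a coinductive proof, they can be found by enumeration, since they exist. ∎

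## 7 Conclusion

We have derived the equivalence of Milner's system with its coinductive versions from three facts:

- Eliminating a loop preserves the equations (5.1), after a change of one coefficient.
- The loops of the 1-chart on the symbols of $f^*\cdot g$ can be eliminated from left to right.
- Every provable solution of $x=f\cdot x+g$, where $\tau(f)\equiv 0$, extends to a solution of that 1-chart.

The proof gives slightly more than the theorem states. The translation into CLC preserves the shape of the derivation tree. An instance of RSP\* is mimicked on at most $m+3$ vertices, where $m$ is the number of products and stars in $f$ and $g$.

Finally, Prop. 5.1 needs only weak guardedness and LEE, whereas Lemma 6.3 provides guarded, layered witnesses. The theorem therefore also holds if coinductive proofs are required to have guarded witnesses, as is assumed in [3, Lem. 5.6], and if they are allowed to have witnesses that are not layered.
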